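\documentclass{amsart}
\usepackage{amssymb,amsmath}

\title[Quartic threefolds of small torsion order]{Quartic threefolds and decompositions of twice the diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\id}{id}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IP}{\mathbb{P}}

\begin{document}

\begin{abstract}
We exhibit a smooth quartic threefold for which twice the diagonal has an integral Chow decomposition, so that its torsion order is $1$ or $2$. We also give a ten-dimensional family of smooth quartic threefolds whose diagonal decomposes after inverting $2$, and analogous families of Fano hypersurfaces of higher degree.
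\end{abstract}

\maketitle

\section{Introduction}

Smooth complex quartic threefolds are irrational by a theorem of Iskovskikh and Manin~\cite{IsM}, and it is not known whether any of them is stably rational. A necessary condition for stable rationality is the existence of an integral decomposition of the diagonal. Colliot-Th\'el\`ene and Pirutka~\cite{CTP}, extending the degeneration method of Voisin~\cite{V1}, proved that a very general quartic threefold has no such decomposition. On the other hand, some multiple of the diagonal of a Fano manifold always decomposes~\cite{BS}. The smallest such multiple is called the \emph{torsion order}. For a Fano hypersurface of degree $d$ it divides $d!$, by an argument of Roitman (see~\cite{CL}), so that it divides $24$ for a quartic threefold. Lower bounds for very general hypersurfaces have been obtained by Chatzistamatiou--Levine~\cite{CL} and Schreieder~\cite{Sch}.

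Special hypersurfaces can behave very differently. Smooth cubic threefolds of torsion order one were found by Voisin~\cite{V2} and Colliot-Th\'el\`ene~\cite{CT}. Some cubic threefolds have unirational parametrizations of coprime degrees~\cite{YYZ}, and some are stably rational~\cite{TZ}. In higher degree, Fiammengo and L\"uders~\cite[Theorem~1.7]{FL} recently proved that the Fermat hypersurface of prime degree $d$ has torsion order one when its dimension is at least $2d-4$.

These results do not cover the first case after the cubics: \emph{is there a smooth quartic threefold with an integral decomposition of the diagonal?} We answer this question up to a single factor $2$. In Theorem~\ref{th:main} we prove that the torsion order of
\begin{equation}\label{eq:X}
X:=\{x_1^4+x_1y_1^3+x_2^4+x_2y_2^3+z^4=0\}\subset\IP^4
\end{equation}
divides $2$. As far as we know, this bound was not available for any smooth quartic threefold. We are not able to decide whether the torsion order of $X$ is $1$ or $2$, so the question in its integral form remains open (see Section~\ref{s:last}).

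The odd primes are treated in Section~\ref{s:powers}, as part of a statement on all Fano hypersurfaces whose equation is a polynomial in the $m$-th powers of the coordinates. There we split the group of zero-cycles according to the characters of a diagonal group and study one quotient variety for each character. This technique goes back to Inose--Mizukami~\cite{InM} and is applied to torsion orders in~\cite{FL}. The prime $2$ is treated in Section~\ref{s:quartic}. Three rational quotients of $X$ force the involution $z\mapsto -z$ to act trivially on zero-cycles (Sections~\ref{ss:rational} and~\ref{ss:involution}). The syzygy among the covariants of a binary cubic then gives a unirational parametrization of odd degree of the quotient by this involution (Section~\ref{ss:odd}).

\section{Preliminary results}

\subsection{Zero-cycles and torsion orders}

We refer to \cite{CL} and \cite[\S 2]{FL} for the facts in this subsection. Let $V$ be a smooth, projective, geometrically integral variety over a field $K$ of characteristic zero. For a field extension $L/K$, we denote by $A_0(V_L)\subset\CH_0(V_L)$ the group of classes of degree zero. The generic point of $V$ defines a class $\delta_V\in\CH_0(V_{K(V)})$. The torsion order $\Tor(V)$ is the least positive integer $N$ such that $N\delta_V$ comes from $\CH_0(V)$. Equivalently, it is the least $N$ for which there is a rational equivalence
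\[
N\Delta_V=V\times\xi+\Gamma,
\]
where $\xi$ is a zero-cycle and $\Gamma$ does not dominate the first factor. When $K=\IC$, an integer is a multiple of $\Tor(V)$ if and only if it kills $A_0(V_L)$ for every extension $L/\IC$.

\begin{theorem}[Roitman, see {\cite[Proposition~4.1]{CL}}]\label{th:roitman}
If $Z\subset\IP^r_K$ is a smooth hypersurface of degree $e\leq r$, then $\Tor(Z)$ divides $e!$.
\end{theorem}

\subsection{Quotients and fibrations}

The group $A_0(V_L)$ is a birational invariant of the smooth projective variety $V$ (see \cite[Example~16.1.11]{Fu}). For an arbitrary integral complex variety, we use the same notation for the group of a smooth projective model. It vanishes if the variety is rational.

By the moving lemma, every class of zero-cycles is represented in any given dense open subset. In particular, a dominant rational map $\pi$ induces a push-forward $\pi_*$, which can be computed on any dense open set where $\pi$ is defined and is compatible with composition.

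\begin{lemma}\label{lem:transfer}
Let $\pi\colon V\dashrightarrow W$ be a dominant rational map of finite degree $k$ between integral complex varieties. There is a homomorphism $\pi^*\colon A_0(W_L)\to A_0(V_L)$ such that $\pi_*\pi^*=k$. If $\IC(V)/\IC(W)$ is a Galois extension with group $H$, then
\[
\pi^*\pi_*=\sum_{h\in H}h_*.
\]
\end{lemma}

\begin{proof}
Choose smooth projective models on which $\pi$ is a morphism, and let $\pi^*$ be the pull-back. Over a dense open subset $W^\circ\subset W$ the morphism $\pi$ is finite and \'etale, and in the Galois case we can assume that it is an $H$-torsor. The two formulas hold for cycles supported in $W^\circ_L$ and in $\pi^{-1}(W^\circ)_L$ respectively. Hence they hold for all classes.
\end{proof}

The next lemma is a special case of the bound for fibrations in \cite[\S 4]{FL}. We include the argument.

\begin{lemma}\label{lem:fibration}
Let $V$ be an integral complex variety. Assume that $\IC(V)=K(Z)$, where $K/\IC$ is purely transcendental and $Z\subset\IP^e_K$ is a smooth hypersurface of degree $e$. Then $e!$ kills $A_0(V_L)$ for every $L/\IC$.
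\end{lemma}

\begin{proof}
We can assume that $V$ is smooth and projective, and that the inclusion $K\subset\IC(V)$ is induced by a morphism $h\colon V\to\IP^k$. The generic fibre $Z'$ of $h$ is smooth and birational to $Z$. Put $F:=\IC(V)$. By Theorem~\ref{th:roitman} there is a zero-cycle $\xi$ on $Z'$ with $e!\,\delta_{Z'}=\xi_F$ in $\CH_0(Z'_F)$.

Let $\Gamma$ be the closure of $\xi$ in $\IP^k\times V$. The variety $Z'_F$ is the fibre of $V_F$ over the point $b:=h(\delta_V)\in\IP^k(F)$, which lies over the generic point of $\IP^k$. Pushing forward to $V_F$ we get $e!\,\delta_V=(\Gamma_F)_*[b]$. In $\CH_0(\IP^k_F)$ the point $b$ is equivalent to a complex point. Thus $e!\,\delta_V$ comes from $\CH_0(V)$.
\end{proof}

\section{Hypersurfaces defined by polynomials in $m$-th powers}\label{s:powers}

Let $P(u_0,\dots,u_n)$ be a complex homogeneous polynomial of degree $e\geq1$ and let $m\geq2$. We consider the hypersurface
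\[
V_{P,m}:=\{P(x_0^m,\dots,x_n^m)=0\}\subset\IP^n
\]
of degree $em$. Away from the primes dividing $m$, Roitman's bound $(em)!$ can be replaced by $e!$ throughout the Fano range.

\begin{theorem}\label{th:powers}
Assume that $V=V_{P,m}$ is smooth and that $em\leq n$. Then $e!$ kills $A_0(V_L)\otimes\IZ[1/m]$ for every $L/\IC$.
\end{theorem}

For $e=1$ we recover the Fermat hypersurfaces, whose torsion orders are studied in~\cite{FL}, and we claim no novelty in that case. The partition of a character into zero-sum subsets used below is familiar from the inductive structure of Fermat varieties~\cite{SK}.

\begin{proof}
The group $G:=\mu_m^{n+1}/\mu_m$ acts on $V$ by rescaling the coordinates. The action is free on the open set where no coordinate vanishes. The quotient is $W:=\{P=0\}$, with $u_i=x_i^m$.

Let $R:=\IZ[1/m,\zeta_m]$, where $\zeta_m$ is a primitive $m$-th root of unity. This ring is free over $\IZ[1/m]$, so it suffices to show that $e!$ kills $A_0(V_L)\otimes R$. This module is the direct sum of its eigenspaces for $G$. Fix a character $\chi$ and put $H:=\ker\chi$. Since $|H|$ is invertible in $R$, Lemma~\ref{lem:transfer} shows that the $\chi$-eigenspace injects into $A_0((V/H)_L)\otimes R$. It is therefore enough to check that $V/H$ satisfies the hypothesis of Lemma~\ref{lem:fibration}.

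The character $\chi$ is given by residues $a_0,\dots,a_n\in\IZ/m\IZ$ with sum zero. By comparing partial sums, one sees that any $m$ residues contain a nonempty subfamily with sum zero. Since $n+1\geq em+1$, we can successively remove $e$ such subfamilies, each with at most $m$ terms. The remaining family is nonempty and has sum zero too. This gives a partition
\[
\{0,\dots,n\}=I_0\sqcup\dots\sqcup I_e
\]
into nonempty zero-sum subsets. We lift the $a_i$ to integers in such a way that $\sum_{i\in I_j}a_i=0$ for every $j$. The stabilizer in $G$ of the rational function $t:=\prod_i x_i^{a_i}$ is $H$, hence
\[
\IC(V/H)=\IC(W)(t).
\]

Consider the projection $W\dashrightarrow\prod_j\IP^{|I_j|-1}$ and let $K_0$ be the function field of its target. Up to birational equivalence its generic fibre is
\[
Z:=\{P(\lambda_0u^{(0)},\dots,\lambda_eu^{(e)})=0\}\subset\IP^e_{K_0},
\]
where $u^{(j)}$ is a coordinate vector of the generic point of the $j$-th factor.

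We claim that the restriction of $P$ to any nonzero coordinate subspace of $\IC^{n+1}$ has no nonzero critical point. Indeed, let $u$ be such a point and choose $x$ with $x_i^m=u_i$. Then all the derivatives $mx_i^{m-1}\partial_iP(u)$ vanish, so that $x$ is a singular point of $V$, a contradiction.

Specializing each $u^{(j)}$ to a vector of the standard basis, we deduce from the claim that $Z$ is smooth of degree $e$ and is not contained in a coordinate hyperplane. It is geometrically integral, being a point if $e=1$ and a smooth hypersurface of positive dimension otherwise. It follows that the projection is dominant and that $\IC(W)=K_0(Z)$.

Finally, choose an index $i_j$ in each $I_j$. By dominance, the ratios $x_i/x_{i_j}$ with $i\in I_j\setminus\{i_j\}$ are algebraically independent on $V$. The field $K:=K_0(t)$ is generated over $\IC$ by a group of Laurent monomials in these ratios. This group is free abelian, so $K/\IC$ is purely transcendental. Since $K/K_0$ is finite and $Z$ is geometrically integral, we have $\IC(V/H)=K(Z_K)$, as required.
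\end{proof}

\begin{cor}\label{cor:two}
Let $Q$ be a quadratic form in $n+1$ variables and let $m\geq 2$ be a power of $2$ with $2m\leq n$. If $V_{Q,m}$ is smooth, then its torsion order is a power of $2$.
\end{cor}

\begin{proof}
By Theorem~\ref{th:powers} the groups $A_0((V_{Q,m})_L)\otimes\IZ[1/2]$ are killed by $2$, hence they vanish.
\end{proof}

\begin{example}
Taking $m=2$ and $n=4$, we find that every smooth quartic threefold
\[
\{Q(x_0^2,\dots,x_4^2)=0\}\subset\IP^4
\]
has a decomposition of the diagonal with coefficients in $\IZ[1/2]$. By Theorem~\ref{th:roitman} its torsion order divides $8$. After rescaling the coordinates, these quartics depend on $15-5=10$ parameters.
\end{example}

\section{A quartic threefold of torsion order at most two}\label{s:quartic}

From now on $X$ is the quartic \eqref{eq:X}. Its equation is
\[
f(x_1,y_1)+f(x_2,y_2)+z^4=0,\qquad f(x,y):=x(x^3+y^3).
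\]
Since $f$ has distinct roots, $X$ is smooth. We fix an extension $L/\IC$ and put
\[
M:=A_0(X_L).
\]

\subsection{Symmetries}\label{ss:symmetries}

Let $\omega$ be a primitive cube root of unity. We use two of the classical tetrahedral symmetries of $f$:
\[
r:=\begin{pmatrix}1&0\\0&\omega\end{pmatrix},\qquad
\gamma:=\frac1{\sqrt3}\begin{pmatrix}1&1\\2&-1\end{pmatrix}.
\]

\begin{lemma}\label{lem:matrices}
The matrices $r$ and $\gamma$ preserve $f$. Moreover, $\gamma$ has eigenvalues $1$ and $-1$, and $(\gamma r\gamma^{-1}r^{-1})^2=-\id$.
\end{lemma}

\begin{proof}
The invariance under $r$ is clear. The invariance under $\gamma$ follows from
\[
(x+y)\bigl((x+y)^3+(2x-y)^3\bigr)=9x(x+y)(x^2-xy+y^2)=9f(x,y).
\]
The matrix $\gamma$ has trace $0$ and determinant $-1$, which gives its eigenvalues and shows that $\gamma^{-1}=\gamma$. We compute
\[
\gamma r\gamma^{-1}=\frac13\begin{pmatrix}1+2\omega&1-\omega\\2-2\omega&2+\omega\end{pmatrix}.
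\]
Thus the commutator has determinant $1$ and trace $\frac13(1+2\omega+2\omega^2+1)=0$. By the Cayley--Hamilton theorem its square is $-\id$.
\end{proof}

For $i=1,2$, let $r_i$ and $\gamma_i$ be the automorphisms of $X$ which act by $r$ and $\gamma$ on $(x_i,y_i)$ and fix the other coordinates. We use the same letters for their actions on $M$.

\begin{lemma}\label{lem:primary}
The group $M$ is killed by a power of $2$.
\end{lemma}

\begin{proof}
In coordinates $(a,b)$ which diagonalize $\gamma$, the form $f$ is invariant under $b\mapsto-b$. Having degree four, it is a quadratic form in $a^2$ and $b^2$. After making this change of coordinates on both pairs $(x_i,y_i)$, we can apply Corollary~\ref{cor:two} to $X$.
\end{proof}

\subsection{Three rational quotients}\label{ss:rational}

\begin{lemma}\label{lem:rational}
The quotients of $X$ by $\langle r_1\rangle$, $\langle r_2\rangle$ and $\langle r_1r_2\rangle$ are rational.
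\end{lemma}

\begin{proof}
In the chart $z=1$ the equation of $X$ is
\[
x_1y_1^3+x_2y_2^3=-(x_1^4+x_2^4+1).
\]
The subfield $\IC(x_1,x_2,y_2)$ is fixed by $r_1$ and contains $y_1^3$. Hence it has index at most three in $\IC(X)$, and it is the fixed field of $r_1$. The case of $r_2$ is symmetric.

For $r_1r_2$ we put $t:=y_2/y_1$. The subfield $\IC(x_1,x_2,t)$ is fixed and contains
\[
y_1^3=-\frac{x_1^4+x_2^4+1}{x_1+x_2t^3},
\]
so it is the fixed field for the same reason. Each of the three fields has transcendence degree three and is generated by three elements.
\end{proof}

\begin{prop}\label{prop:equal}
The automorphisms $r_1$ and $r_2$ have the same action on $M$.
\end{prop}

\begin{proof}
By Lemmas~\ref{lem:transfer} and~\ref{lem:rational}, the commuting endomorphisms $r_1,r_2$ of $M$ satisfy
\[
1+r_1+r_1^2=0,\qquad 1+r_2+r_2^2=0,\qquad 1+r_1r_2+r_1^2r_2^2=0.
\]
The first two relations give $r_1^2r_2^2=(1+r_1)(1+r_2)$, so that the third becomes
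\[
(1+2r_1)\,r_2=-2-r_1.
\]
The first relation also gives
\[
(1+2r_1)\,r_1=-2-r_1,\qquad (1+2r_1)^2=-3.
\]
Hence $(1+2r_1)(r_2-r_1)=0$. Multiplying by $1+2r_1$ we get $3(r_2-r_1)=0$, and we conclude by Lemma~\ref{lem:primary}.
\end{proof}

\subsection{The action of the involution}\label{ss:involution}

Let $\tau$ be the involution of $X$ given by $z\mapsto-z$.

\begin{prop}\label{prop:tau}
The involution $\tau$ acts as the identity on $M$.
\end{prop}

\begin{proof}
The automorphisms $\gamma_1$ and $r_2$ involve different variables, so they commute. By Proposition~\ref{prop:equal}, the actions of $\gamma_1$ and $r_1$ on $M$ commute as well. Thus $(\gamma_1r_1\gamma_1^{-1}r_1^{-1})^2$ acts trivially on $M$. By Lemma~\ref{lem:matrices} this automorphism is $(x_1,y_1)\mapsto(-x_1,-y_1)$.

By symmetry, $(x_2,y_2)\mapsto(-x_2,-y_2)$ also acts trivially. The product of these two automorphisms of $\IP^4$ is $\tau$.
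\end{proof}

\subsection{A parametrization of odd degree}\label{ss:odd}

The quotient $Y:=X/\langle\tau\rangle$ is the quartic double solid
\[
Y=\{w^2+x_1^4+x_2^4+x_1y_1^3+x_2y_2^3=0\}\subset\IP(1,1,1,1,2),
\]
where $w=z^2$.

We recall the classical covariants of a binary cubic (see for instance \cite[Chapter~2]{Ol}), written with an affine variable $s$. For $U=as^3+3bs^2+3cs+d$, put
\begin{align*}
D&:=a^2d^2-6abcd+4ac^3+4b^3d-3b^2c^2,\\
H&:=(ac-b^2)s^2+(ad-bc)s+(bd-c^2),\\
J&:=(a^2d-3abc+2b^3)s^3+3(abd-2ac^2+b^2c)s^2\\
&\qquad-3(acd-2b^2d+bc^2)s-(ad^2-3bcd+2c^3).
\end{align*}
They satisfy Cayley's syzygy
\begin{equation}\label{eq:syzygy}
J^2=DU^2-4H^3.
\end{equation}
If $D\neq0$, then over an algebraic closure $U$ is equivalent to $s^3+1$, for which $H=s$ and $J=s^3-1$. In particular $H$ is then a nonzero polynomial, and $U$ and $J$ have no common root.

\begin{prop}\label{prop:odd}
There is a dominant rational map $\IP^3\dashrightarrow Y$ whose degree divides $3$. Consequently $3$ kills $A_0(Y_L)$.
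\end{prop}

\begin{proof}
We work in the chart $x_1=1$ and write $x:=x_2$. The field $\IC(Y)$ is generated by $x,w,y_1,y_2$, subject to
\begin{equation}\label{eq:Y}
y_1^3+xy_2^3=-(w^2+1+x^4).
\end{equation}

Choose $\alpha,\kappa\in\IC^*$ such that $\alpha^4-6\alpha^2-3=0$ and $4\alpha\kappa^4=-1$. Consider the cubic over $\IC(x)$
\[
U:=U_0(s)+xU_1(s),\qquad U_0:=\kappa(\alpha s^3+3s),\quad U_1:=\kappa(3s^2+\alpha).
\]
Its coefficients are $(a,b,c,d)=\kappa(\alpha,x,1,\alpha x)$, so that
\[
D=\kappa^4\bigl(4\alpha(1+x^4)+(\alpha^4-6\alpha^2-3)x^2\bigr)=-(1+x^4).
\]

The element $w$ is transcendental over $\IC(x)$, hence $J-wU$ has degree exactly three in $s$. It therefore has an irreducible factor of degree $1$ or $3$ over $\IC(Y)$. Let $\sigma$ be a root of such a factor and put $E:=\IC(Y)(\sigma)$. We show that $E$ is purely transcendental over $\IC$.

Since $U$ and $J$ have no common root, we have $U(\sigma)\neq0$ and $w=J(\sigma)/U(\sigma)$. It follows that $\sigma$ is transcendental over $\IC(x)$, and so $H(\sigma)\neq0$. By \eqref{eq:syzygy} and \eqref{eq:Y},
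\[
y_1^3+xy_2^3=D-w^2=\frac{4H(\sigma)^3}{U(\sigma)^2}.
\]
Put $v_i:=y_iU(\sigma)/H(\sigma)$ for $i=1,2$. Then $E=\IC(x,\sigma,v_1,v_2)$, and the last equation becomes $v_1^3+xv_2^3=4U(\sigma)$. This is linear in $x$:
\[
x\bigl(v_2^3-4U_1(\sigma)\bigr)=4U_0(\sigma)-v_1^3.
\]
If the coefficient of $x$ vanished in $E$, then $v_1$ and $v_2$ would both be algebraic over $\IC(\sigma)$. This is impossible, since $E$ has transcendence degree three. Hence $x\in\IC(\sigma,v_1,v_2)$, and $E=\IC(\sigma,v_1,v_2)$ is purely transcendental.

The last assertion follows from Lemma~\ref{lem:transfer} and the vanishing of $A_0(\IP^3_L)$.
\end{proof}

\subsection{Main result}

\begin{theorem}\label{th:main}
The torsion order of the smooth quartic threefold
\[
X=\{x_1^4+x_1y_1^3+x_2^4+x_2y_2^3+z^4=0\}\subset\IP^4_{\IC}
\]
divides $2$. Equivalently, $2A_0(X_L)=0$ for every extension $L/\IC$, and for any point $o\in X(\IC)$ we have
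\[
2\Delta_X=2(X\times o)+\Gamma\quad\text{in }\CH^3(X\times X),
\]
where $\Gamma$ is an integral cycle which does not dominate the first factor.
\end{theorem}

\begin{proof}
Let $\pi\colon X\to Y$ be the quotient by $\tau$ and let $\xi\in M=A_0(X_L)$. The class $\pi_*\xi$ is killed by a power of $2$ by Lemma~\ref{lem:primary}, and by $3$ by Proposition~\ref{prop:odd}. Hence $\pi_*\xi=0$. By Proposition~\ref{prop:tau} and Lemma~\ref{lem:transfer} we obtain
\[
2\xi=\xi+\tau_*\xi=\pi^*\pi_*\xi=0.
\]
Taking $L=\IC(X)$ and $\xi=\delta_X-[o]$, the localization sequence gives the decomposition.
\end{proof}

\section{The remaining factor two}\label{s:last}

The factor $2$ in Theorem~\ref{th:main} comes from the degree of $X\to Y$. Our argument neither removes it nor gives an obstruction to removing it. What is left to decide is whether the single class $\delta_X-[o]$, which is killed by $2$, vanishes.

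Fiammengo and L\"uders \cite[Conjecture~1.8]{FL} consider quotients of products of Fermat hypersurfaces of degree $d$ by diagonal groups. They predict that if a smooth model has no nonzero holomorphic forms of positive degree, then its diagonal decomposes with coefficients in $\IZ[1/d]$. The quartic $X$ is birational to such a quotient with $d=12$, so for $X$ this prediction already follows from Roitman's bound and says nothing about the primes $2$ and $3$.

On the other hand, the Klein quartic threefold $\sum_{i\in\IZ/5\IZ}x_i^3x_{i+1}=0$ is birational to such a quotient with $d=61$. Together with Theorem~\ref{th:roitman}, the conjecture would therefore imply that it has torsion order one. We do not know how to prove this case.

\end{document}
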